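\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[T1]{fontenc}
\usepackage[noend]{algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Separated Sparsity in Linear Time via Random Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Projecting a signal of length $d$ onto the separated sparsity model means choosing $k$ coordinates, pairwise at least $\Delta$ apart, of maximum total weight. M\k{a}dry, Mitrovi\'c and Schmidt solved this problem for $\gamma$-bit weights with a Las Vegas algorithm running in time $O(d(\gamma+\log d))$. A recent theorem of Chi and Lian on Monge graphs lowers the bound to $O(d\log k)$. We give an exact Las Vegas algorithm with expected running time $O(d)$, for all $k$, all $\Delta$ and arbitrary real weights. This is optimal. The main step computes, in a single pass, the Lagrange multiplier at which a prescribed decision of the underlying dynamic program changes. We also give a deterministic algorithm with running time $O(d\log\log k)$.
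\end{abstract}

\section{Introduction}

Iterative methods for sparse recovery alternate between a gradient step and a projection onto the admissible signals. For ordinary sparsity the projection keeps the $k$ largest coordinates, which takes linear time by selection. Structured sparsity models admit fewer supports and therefore need fewer measurements~\cite{BCDH}, but their projections are harder to compute. One would like to know whether this extra cost is necessary.

We study the question for \emph{separated sparsity}, which Hegde, Duarte and Cevher~\cite{HDC} introduced to describe neuronal spike trains. Here any two non-zero coordinates must be a prescribed distance apart. M\k{a}dry, Mitrovi\'c and Schmidt~\cite{MMS} obtained a nearly-linear time projection by Lagrangian relaxation. For a fixed multiplier the relaxed problem takes one pass over the signal, and their search for the right multiplier takes logarithmically many passes. The best later bound~\cite{CL} does not depend on the precision of the input, but it still has a logarithmic factor.

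We remove that factor. Each coordinate has a threshold: the dynamic program takes the coordinate when the multiplier is below the threshold and skips it when the multiplier is above. We run quickselect on these thresholds and contract the decisions that become fixed. The obstacle is that the thresholds are not given, and each of them can depend on the whole preceding signal. We show that any one threshold can nevertheless be found exactly in time linear in the size of the contracted program.

\section{Separated sparsity and applications}

We write $[d]=\{1,\dots,d\}$. A \emph{support} is a set $S\subseteq[d]$ in which distinct elements differ by at least $\Delta$. We assume $1\le\Delta\le d$ and $1\le k\le\lceil d/\Delta\rceil$, so that supports of size $k$ exist.

\begin{problem}\label{prob}
Given $c\in\R^d$, $k$ and $\Delta$, find a support $S$ with $|S|=k$ that maximizes the weight $c(S)=\sum_{i\in S}c_i$.
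\end{problem}

To project $\theta\in\R^d$ onto the model in the Euclidean norm, one solves Problem~\ref{prob} with $c_i=\theta_i^2$ and sets the coordinates outside $S$ to zero.

\paragraph{Sparse recovery.} Model-based iterative hard thresholding~\cite{BCDH} estimates a separated signal from noisy linear measurements. Each iteration multiplies by the measurement matrix and its transpose and then solves Problem~\ref{prob}. With our algorithm, an iteration has the same expected asymptotic cost as for ordinary sparsity.

\paragraph{Model of computation.} An arithmetic operation, a comparison and the choice of a random index each take unit time. If the $c_i$ are $\gamma$-bit integers, all numbers we use are rationals with $O(\gamma+\log d)$ bits. This is the word size used in~\cite{MMS}.

\section{The algorithm and our results}

Let $p(i)=\max\{i-\Delta,0\}$. Let $G$ be the directed multigraph on $\{0,\dots,d\}$ in which each $i\ge1$ has a \emph{skip edge} $i\to i-1$ and a \emph{take edge} $i\to p(i)$. For a path $P$, let $S(P)$ be the set of tails of its take edges. The \emph{size} of $P$ is $|P|=|S(P)|$, its \emph{weight} is $c(S(P))$, and its \emph{value} at $\lambda\in\R$ is $c(S(P))-\lambda|P|$. The map $P\mapsto S(P)$ is a bijection between the paths from $d$ to $0$ and the supports, and we identify the two.

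A path is \emph{optimal} at $\lambda$ if no path of $G$ with the same ends has larger value. The optimal value $s_i(\lambda)$ from $i$ to $0$ satisfies
\begin{equation}\label{eq:dp}
s_0=0,\qquad s_i=\max\{s_{i-1},\;c_i-\lambda+s_{p(i)}\}.
\end{equation}
This is the dynamic program used in~\cite{MMS}. Put
\[
\phi_i(\lambda)=c_i-\lambda+s_{p(i)}(\lambda)-s_{i-1}(\lambda).
\]
An edge out of $i$ is \emph{tight} if it begins an optimal path from $i$ to $0$. Thus the take edge is tight exactly when $\phi_i\ge0$, and the skip edge exactly when $\phi_i\le0$. A zero of $\phi_i$ is a \emph{threshold} of $i$. We call $\lambda$ \emph{balanced} if there are supports $P,Q$, both optimal at $\lambda$, with $|P|\ge k\ge|Q|$.

\subsection{Algorithm}

Algorithm~\ref{alg:main} maintains an interval $[a,b]$ and a subgraph $H$ of $G$. A vertex is \emph{open} if both of its outgoing edges are in $H$. To \emph{prune} $H$, we examine every open vertex $u$. If $\phi_u(a)\le0$, we delete its take edge. Otherwise, if $\phi_u(b)\ge0$, we delete its skip edge. After pruning,
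\begin{equation}\label{eq:open}
\phi_u(a)>0>\phi_u(b)\qquad\text{for every open }u.
\end{equation}
Throughout, $M=1+\sum_i|c_i|$.

\begin{algorithm}[ht]
\caption{Projection by random thresholds}\label{alg:main}
\begin{algorithmic}[1]
\STATE $[a,b]\gets[-M,M]$; $H\gets G$; prune $H$
\WHILE{$H$ has an open vertex}
\STATE choose an open vertex $v$ uniformly at random
\STATE compute a threshold $\tau$ of $v$ by Algorithm~\ref{alg:thr}
\STATE compute the size $n$ of some support that is optimal at $\tau$
\STATE if $n\ge k$ then $a\gets\tau$, else $b\gets\tau$
\STATE prune $H$
\ENDWHILE
\STATE if the only path of $H$ from $d$ to $0$ has size at least $k$ then $\lambda\gets b$, else $\lambda\gets a$
\RETURN the support obtained from $\lambda$ by Lemma~\ref{lem:splice}
\end{algorithmic}
\end{algorithm}

\subsection{Main results}

\begin{theorem}\label{thm:main}
For every $c\in\R^d$, $k$ and $\Delta$, Algorithm~\ref{alg:main} returns an exact solution to Problem~\ref{prob}. It uses $O(d)$ space and $O(d)$ expected time. For every integer $t\ge1$, it stops within $O(td)$ steps with probability at least $1-2^{-t}$.
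\end{theorem}

The implied constants are absolute. The expected time is optimal, since $\Omega(d)$ steps are needed already for $k=1$. The logarithmic bound can also be beaten without randomness, as we prove in Appendix~\ref{app}.

\begin{theorem}\label{thm:det}
Problem~\ref{prob} can be solved deterministically in time $O(d\log\log(k+3))$.
\end{theorem}

Alternating the steps of the two algorithms gives both guarantees at once.

\begin{corollary}
Problem~\ref{prob} has a Las Vegas algorithm with expected time $O(d)$ and worst-case time $O(d\log\log(k+3))$.
\end{corollary}

The following table compares the exact algorithms.
\begin{center}
\begin{tabular}{lll}
\hline
Source & Time & Guarantee\\
\hline
Dynamic programming & $O(dk)$ & deterministic\\
\cite[Theorem 1]{MMS} & $O(d(\gamma+\log d))$ & with probability $1-1/d$\\
\cite[Theorem 2]{MMS} & $O(d(\gamma+\log k)\log d\log\Delta)$ & deterministic\\
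\cite{CL}, through Monge graphs & $O(d\log(k+1))$ & deterministic\\
Theorem~\ref{thm:main} & $O(d)$ & in expectation\\
Theorem~\ref{thm:det} & $O(d\log\log(k+3))$ & deterministic\\
\hline
\end{tabular}
\end{center}

\subsection{Further results}

The proof of Theorem~\ref{thm:main} uses only that $p$ is nondecreasing, that $0\le p(i)<i$, and that some path from $d$ to $0$ has size $k$. The theorem therefore holds for signals sampled at irregular times $t_1\le\dots\le t_d$. In that case $p(j)$ is the last index $i$ with $t_i\le t_j-\Delta$, or $0$ if there is none. Equivalently, given a unit interval graph by its sorted intervals, we find a maximum-weight independent set of exactly $k$ vertices in expected linear time.

\subsection{Additional related work}

The first exact projection solved a linear program~\cite{HDC}. Bruhn and Schaudt~\cite{BS} gave $(1\pm\epsilon)$-approximate projections in time $O(d/\epsilon^2)$. Axiotis and Tzamos~\cite{AT} place the exact problem in a wider class to which Lagrangian relaxation applies. They locate the multiplier by binary search, so the number of passes depends on the precision of the weights.

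As remarked in~\cite{MMS}, following Backurs and Tzamos, Problem~\ref{prob} reduces to finding a shortest path with a prescribed number of edges in a concave Monge graph. That problem was studied by Aggarwal, Schieber and Tokuyama~\cite{AST}, Schieber~\cite{Sch} and Wan~\cite{Wan}. Chi and Lian~\cite{CL} recently solved it, for $n+1$ vertices and $k$ edges, in time $O(n\log(\min\{k-1,n-k\}+2))$. Theirs is the best previous bound we know for Problem~\ref{prob}. Our algorithms rely on the sparsity of $G$ and do not improve their theorem for general Monge graphs. Linear time was known for choosing $k$ disjoint segments of maximum total sum~\cite{BC}, a problem closely related to the case $\Delta=2$.

Several of our ingredients are known. Lemma~\ref{lem:mono} is a form of the monotonicity of tight dual constraints in~\cite{MMS}, and Lemma~\ref{lem:splice} is the usual path exchange~\cite{AST}. We include short proofs of both. The outer loop is Hoare's selection algorithm~\cite{Hoare}, and shrinking the feasibility test during a parametric search is an idea used by Frederickson~\cite{Fre}. Classifying optimal paths by their first edge is suggested by the competition interface of last-passage percolation~\cite{FP}. The new ingredient is the one-pass computation of a threshold in Section~\ref{sec:two}.

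\section{Proof of correctness and the roadmap}

Correctness rests on two structural facts.

\begin{lemma}\label{lem:mono}
Every $\phi_v$ is continuous and nonincreasing.
\end{lemma}

\begin{lemma}\label{lem:splice}
Given a balanced $\lambda$, Problem~\ref{prob} can be solved in time $O(d)$.
\end{lemma}

\begin{lemma}\label{lem:correct}
Throughout Algorithm~\ref{alg:main}, if a vertex has a single outgoing edge in $H$, then this edge is tight on all of $[a,b]$. Hence, for every $u$ and every $\lambda\in[a,b]$, the graph $H$ contains an optimal path from $u$ to $0$. The algorithm terminates and its output is correct.
\end{lemma}

\begin{proof}
By \eqref{eq:open} and Lemma~\ref{lem:mono}, an open vertex has a threshold, and all its thresholds lie in $(a,b)$. So the intervals are nested. By Lemma~\ref{lem:mono} again, when pruning deletes an edge, the other edge at that vertex is tight on $[a,b]$. Thus every $u\ge1$ has a tight edge in $H$ at every $\lambda\in[a,b]$, and following tight edges gives an optimal path. The chosen vertex $v$ ceases to be open in its iteration, so the loop ends.

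At $-M$ every optimal support has the largest possible size, and at $M$ the empty support is optimal. The updates therefore maintain that some support of size at least $k$ is optimal at $a$, and some support of size less than $k$ is optimal at $b$. When the loop ends, the only path of $H$ from $d$ to $0$ is optimal at both $a$ and $b$. Hence the chosen $\lambda$ is balanced.
\end{proof}

\subsection{Roadmap}

Section~\ref{sec:one} describes when two paths of $G$ must meet, and deduces Lemmas~\ref{lem:mono} and~\ref{lem:splice}. Section~\ref{sec:two} proves the next two lemmas and derives Theorem~\ref{thm:main} from them.

\begin{lemma}\label{lem:iter}
An iteration that starts with $m$ open vertices can be carried out in time $O(m)$.
\end{lemma}

\begin{lemma}\label{lem:progress}
After such an iteration, the expected number of open vertices is at most $3m/4$.
\end{lemma}

\section{Part I -- Crossing paths}\label{sec:one}

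Let $P,Q$ be paths from $v$ to $u$. For $u\le x\le v$ define
\[
D(x)=|S(P)\cap(x,v]|-|S(Q)\cap(x,v]|.
\]
Then $D(v)=0$ and $D(u)=|P|-|Q|$. If both paths visit $z$, then $D(z)$ is the difference between the sizes of their prefixes up to $z$.

\begin{lemma}[Crossing]\label{lem:cross}
Let $u\le y<x\le v$, and let $t$ be an integer with $D(x)<t<D(y)$. Then $P$ and $Q$ have a common vertex $z$ with $y<z<x$ and $D(z)=t$, and they leave $z$ by different edges.
\end{lemma}

\begin{proof}
The difference $D(i-1)-D(i)$ is $1$ for $i\in S(P)\setminus S(Q)$, is $-1$ for $i\in S(Q)\setminus S(P)$, and is $0$ otherwise. Let $z$ be the largest index in $(y,x]$ with $D(z-1)=t+1$. Then $D\le t$ on $[z,x]$, so $D(z)=t$, $z<x$ and $z\in S(P)\setminus S(Q)$. Let $w$ be the smallest index above $z$ with $D(w)\ne t$. Then $w\le x$ and $D(w)=t-1$, so $w\in S(P)$. Moreover, $S(P)$ and $S(Q)$ agree strictly between $z$ and $w$.

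It remains to show that $Q$ visits $z$. If it does not, there is $q\in S(Q)$ with $p(q)<z<q$. The index $q'=\min\{q,w\}$ belongs to $S(P)$, and $p(q')\le p(q)<z<q'$. So $P$ jumps over $z$, which contradicts $z\in S(P)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
The function $\phi_v$ is continuous and piecewise linear. Fix a $\lambda$ at which no two paths of different sizes have equal value. This excludes finitely many points. Among the paths from $v$ to $0$, let $P$ be a best one starting with the skip edge and $Q$ a best one starting with the take edge. Then $\phi_v'(\lambda)=|P|-|Q|$.

Suppose this is positive. Then $D(v-1)=-1<0<D(0)$, and Lemma~\ref{lem:cross} gives a common vertex $z<v$ with $D(z)=0$. The two suffixes from $z$ are both optimal and have different sizes, contrary to the choice of $\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:splice}]
Run \eqref{eq:dp} twice, breaking ties by size, to obtain optimal supports $P$ and $Q$ of largest and smallest size. If neither has size $k$, then $0<k-|Q|<|P|-|Q|$. By Lemma~\ref{lem:cross} there is a common vertex $z$ with $D(z)=k-|Q|$, and a scan finds it. Follow $P$ up to $z$ and $Q$ afterwards. The resulting path has size $k$, and it is optimal because subpaths of optimal paths are optimal. All supports of size $k$ pay the same penalty $\lambda k$, so one that is optimal at $\lambda$ solves Problem~\ref{prob}.
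\end{proof}

Next we show that two paths with the same ends and different sizes form a barrier.

\begin{lemma}[Barrier]\label{lem:barrier}
Let $P,Q$ be paths from $z$ to $u$ with $|P|\ne|Q|$. Every path $W$ from a vertex $v\ge z$ to $0$ shares a vertex with $P$ or with $Q$.
\end{lemma}

\begin{proof}
It suffices to show that if $W$ avoids $P$, then $|P|=|S(W)\cap(u,z]|$, since the same then applies to $Q$. Consider an edge $x\to x'$ of $P$.

If it is a skip edge, then $(x',x]=\{x\}$ contains no element of $S(W)$.

If it is a take edge, then $x'=p(x)$. Since $W$ jumps over $x'$, some $q\in S(W)$ satisfies $p(q)<p(x)<q$. Monotonicity of $p$ gives $q<x$, so $q\in(x',x]$. This interval cannot contain two elements $q_1<q_2$ of $S(W)$, because $q_1\le p(q_2)\le p(x)=x'$. So it contains exactly one.

Summing over the edges of $P$ proves the claim.
\end{proof}

\section{Part II -- A threshold in one pass}\label{sec:two}

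\subsection{Storing the pruned graph}\label{sec:store}

We store only the $m$ open vertices and the vertex $0$, in sorted order. Each edge out of an open vertex has a unique continuation in $H$ up to the first stored vertex. We record this path as an \emph{arc}, keeping only its head, weight and size. One more arc records the path, possibly empty, from $d$ to the first stored vertex. The paths of $H$ between stored vertices are exactly the concatenations of arcs.

Fix $\lambda\in[a,b]$. By Lemma~\ref{lem:correct} the continuations consist of tight edges. So one pass over the stored vertices, in increasing order, computes $s_u(\lambda)$ and $\phi_u(\lambda)$ for all open $u$, together with the size of an optimal support. Two such passes tell us which edges to prune.

A further pass in increasing order updates the arcs. If the head of an arc has ceased to be open, we append to it the remaining arc of that head, which has already been updated. The arc from $d$ is treated last. Each pass takes time $O(m+1)$.

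\subsection{A local test for the sign of $\phi_v$}

Fix an open vertex $v$. For $u<v$ reachable from $v$ in $H$, let $F_u(\lambda)$ be the largest value of a path of $H$ from $v$ to $u$. This function is convex and piecewise linear, and $F_0=s_v$ on $[a,b]$. The functions $F_u$ may have many breakpoints, so we cannot afford to compute them in full. However, almost every breakpoint reveals the sign of $\phi_v$ at that point, whatever the weights below $u$ are.

Call an ordered pair $(P,Q)$ of paths from $v$ to $u$ \emph{exceptional} if $P$ starts with the take edge, $Q$ starts with the skip edge, and $|P|=|Q|+1$.

\begin{lemma}\label{lem:sign}
Let $\mu\in[a,b]$. Let $P,Q$ be paths of $H$ from $v$ to $u$ with $|P|>|Q|$, both of value $F_u(\mu)$ at $\mu$. If $(P,Q)$ is not exceptional, then the first edge of $P$ is tight at $\mu$.
\end{lemma}

\begin{proof}
We first find a common vertex $z<v$ such that the suffixes of $P$ and $Q$ from $z$ have different sizes. This means $D(z)\ne D(u)$, where $D(u)\ge1$. There are three cases.
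\begin{itemize}
\item The paths have the same first edge. Its head $z$ has $D(z)=0$.
\item $P$ starts with the skip edge and $Q$ with the take edge. Then $D(v-1)=-1$, and Lemma~\ref{lem:cross} gives $z$ with $D(z)=0$.
\item $P$ starts with the take edge and $Q$ with the skip edge. Then $D(u)\ge2$, because the pair is not exceptional. Since $D(v)=0$, Lemma~\ref{lem:cross} gives $z$ with $D(z)=1$.
\end{itemize}
By Lemma~\ref{lem:correct}, $H$ contains a path $W$ from $v$ to $0$ that is optimal at $\mu$. By Lemma~\ref{lem:barrier}, $W$ meets the suffix from $z$ of some $R\in\{P,Q\}$, say at $y$. Follow $P$ from $v$ to $z$, then $R$ to $y$, and then $W$ to $0$.

Every prefix of $P$ or $Q$ is a best path of $H$ between its ends. In particular, both prefixes up to $z$ have value $F_z(\mu)$. So the new path reaches $y$ with the same value as $R$, namely $F_y(\mu)$. This is at least the value with which $W$ reaches $y$. Hence the new path is optimal, and it begins with the first edge of $P$.
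\end{proof}

\subsection{The sweep}

We compute the functions $F_u$ in decreasing order of $u$, but only on a working interval $[a',b']$ that contains a threshold of $v$. Whenever Lemma~\ref{lem:sign} applies at a breakpoint, we cut the interval there. A path from $v$ is represented by its \emph{line}, which consists of its weight, its size and the type of its first edge. A \emph{piece} of $F_u$ is a maximal subinterval of $[a',b']$ of positive length on which $F_u$ is linear. Each piece is represented by one line, chosen by any fixed rule if several coincide.

\begin{algorithm}[ht]
\caption{A threshold of the open vertex $v$}\label{alg:thr}
\begin{algorithmic}[1]
\STATE $[a',b']\gets[a,b]$; send the line of each arc out of $v$ to the head of that arc
\FOR{each stored vertex $u<v$ that has received a line, in decreasing order}
\STATE\label{line:env} compute the upper envelope on $[a',b']$ of the lines received by $u$
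\WHILE{the envelope has a breakpoint $\mu\in(a',b')$ whose left and right lines $(P,Q)$ are not exceptional}
\STATE if $P$ starts with the take edge then $a'\gets\mu$, else $b'\gets\mu$
\ENDWHILE
\STATE keep the lines of the pieces on $[a',b']$ and send their extensions along each arc out of $u$
\ENDFOR
\STATE if vertex $0$ keeps two lines, return the point where they meet
\STATE otherwise return $b'$ if its line starts with the take edge, and $a'$ if it does not
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sweep}
Algorithm~\ref{alg:thr} returns a threshold of $v$ in deterministic time $O(m)$.
\end{lemma}

\begin{proof}
We show that the following statements hold after each vertex is processed.
\begin{enumerate}
\item[(i)] $a\le a'<b'\le b$ and $\phi_v(a')\ge0\ge\phi_v(b')$.
\item[(ii)] Every processed vertex $u$ keeps either one line or an exceptional pair of lines, and their maximum equals $F_u$ on $[a',b']$.
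\end{enumerate}
Statement (i) holds initially by \eqref{eq:open}. Shrinking the interval preserves (ii) for the vertices already processed.

Consider the next vertex $u$. Every path of $H$ from $v$ to $u$ ends with an arc out of $v$ or out of a processed vertex. So by (ii) the envelope in line~\ref{line:env} is $F_u$. At a breakpoint $\mu$, the left line $P$ has larger size than the right line $Q$. Suppose the pair is not exceptional. By Lemma~\ref{lem:sign}, $\phi_v(\mu)\ge0$ if $P$ starts with the take edge, and $\phi_v(\mu)\le0$ otherwise. So the update preserves (i).

When the inner loop ends, every breakpoint in $(a',b')$ is exceptional. Two consecutive breakpoints cannot both be exceptional, since the line between them would have to start with the skip edge and also with the take edge. So at most one breakpoint remains, which proves (ii).

\emph{Output.} The vertex $0$ is processed last, and $F_0=s_v$. If it keeps two lines, they have different first edges, and both are optimal where they meet. So $\phi_v$ vanishes there. If it keeps one line, starting with the take edge, then $\phi_v(b')\ge0$, and (i) gives $\phi_v(b')=0$. If that line starts with the skip edge, then $\phi_v(a')=0$ in the same way.

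\emph{Running time.} By (ii) each arc carries at most two lines, so at most $4m$ lines are sent in total. A single vertex may receive many of them, and we must avoid sorting. We claim that the envelope in line~\ref{line:env} has at most three pieces.

Suppose it has more. Then the paths $P,Q$ of its first and last pieces satisfy $|P|-|Q|\ge3$. Lemma~\ref{lem:cross} gives a common vertex $z$ with $u<z<v$ and $D(z)=2$, which the two paths leave by different edges. Both paths lie in $H$, so $z$ is open and has been processed. Each of the two prefixes up to $z$ attains $F_z$ on a subinterval of $[a',b']$ of positive length. So $F_z$ has two slopes on $[a',b']$ that differ by $2$, contradicting (ii).

One scan of the received lines finds the first piece, and one more scan finds the end of each piece and its successor. The time spent at $u$ is therefore proportional to the number of lines it receives.
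\end{proof}

Section~\ref{sec:store} and Lemma~\ref{lem:sweep} together prove Lemma~\ref{lem:iter}.

\subsection{Wrapping up}

\begin{proof}[Proof of Lemma~\ref{lem:progress}]
For each open $u$, let $\tau_u$ be the threshold that Algorithm~\ref{alg:thr} would return for $u$ in the current state. Order the open vertices by $\tau_u$, breaking ties arbitrarily. The rank $j$ of the chosen vertex $v$ is uniform in $[m]$.

If $b$ is replaced by $\tau_v$, then $u$ stays open only if $\phi_u(\tau_v)<0=\phi_u(\tau_u)$. By Lemma~\ref{lem:mono} this forces $\tau_u<\tau_v$. Likewise, if $a$ is replaced, then $u$ stays open only if $\tau_u>\tau_v$. So the expected number of vertices that stay open is at most
\[
\frac1m\sum_{j=1}^m\max\{j-1,m-j\}\le\frac1m\int_0^m\max\{x,m-x\}\,dx=\frac{3m}4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness is Lemma~\ref{lem:correct}, and all stored data take $O(d)$ space. Let $m_i\le d$ be the number of open vertices at the start of iteration $i$. By Lemmas~\ref{lem:splice} and~\ref{lem:iter}, the running time is $O(d+\sum_i m_i)$. By Lemma~\ref{lem:progress}, from any state the expected sum of the remaining $m_i$ is at most $d\sum_{j\ge0}(3/4)^j=4d$. This gives the expected time.

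For the tail bound, group the iterations into epochs, completing an epoch as soon as its sum of $m_i$ exceeds $8d$. Each epoch has sum at most $9d$. By Markov's inequality, an epoch is completed with probability at most $1/2$, conditionally on the past. Hence $\Pr[\sum_i m_i>9td]\le2^{-t}$.
\end{proof}

\section{Conclusions}

Exact projection onto the separated sparsity model takes expected linear time, as it does for ordinary sparsity. The algorithm consists of scans over arrays and needs no assumption on precision. We have not evaluated it experimentally. It remains open whether linear time can be achieved deterministically, or with probability $1-1/d$.

\appendix
\section{Deterministic worst-case algorithm}\label{app}

We prove Theorem~\ref{thm:det}. The search for a balanced multiplier takes $O(\log k)$ rounds. It rests on the near-additivity of optimal sizes over blocks, a principle that also underlies the algorithm of Chi and Lian~\cite{CL}. To beat their bound, we make most rounds run in sublinear time by precomputing distances in small planar pieces of $G$. Italiano, Nussbaum, Sankowski and Wulff-Nilsen~\cite{INSW} used such a precomputation to replace $\log n$ by $\log\log n$ for planar minimum cuts.

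Besides deterministic linear-time selection, we use three known algorithms.
\begin{enumerate}
\item[(A)] The $q$ breakpoints of a convex piecewise linear function in an interval can be listed, with their jumps in slope, in $O(q+1)$ steps and evaluations. An evaluation returns the linear piece on a given side of a given point of the interval~\cite{ES}.
\item[(B)] Suppose an $n\times n'$ matrix satisfies $A_{ij}+A_{i'j'}\ge A_{ij'}+A_{i'j}$ for all $i<i'$ and $j<j'$. Given constant-time access to its entries, all row maxima can be found in time $O(n+n')$~\cite{SMAWK}.
\item[(C)] A plane digraph of size $n$ with nonnegative lengths can be preprocessed in time $O(n\log n)$, after which the distance from any vertex of the outer face to any vertex can be found in time $O(\log n)$~\cite{Klein}.
\end{enumerate}
We apply (C) to maximum-weight paths by giving an edge $u\to u'$ of weight $w$ the length $M(u-u')-w$. Components are treated separately, and unreachable pairs are recognized by adding reverse edges of very large length.

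\subsection{Optimal sizes are nearly additive}

A \emph{probe} is a multiplier $\mu\pm\eps$, where $\mu$ is real and $\eps>0$ is infinitesimal. Computing at a probe means comparing values at $\mu$ and breaking ties by size. At a probe, paths of different sizes have different values.

For an interval $I$ of indices, let $f_I(\lambda)$ be the largest value of a support contained in $I$. For a probe $\alpha$, let $N_I(\alpha)$ be the size of a support attaining it. The function $N_I$ is nonincreasing. We write $N=N_{[d]}$ and maintain probes $\alpha<\beta$ with $N(\alpha)\ge k>N(\beta)$. Put
\[
K_I=N_I(\alpha)-N_I(\beta)\ge0,\qquad K=K_{[d]}.
\]
Thus $K_I$ counts the breakpoints of $f_I$ between $\alpha$ and $\beta$, each with multiplicity equal to its jump in slope.

\begin{lemma}\label{lem:local}
Let $I\subseteq B$ be intervals, and let $S$ be a best support in $B$ at a probe $\lambda$. Then $\bigl||S\cap I|-N_I(\lambda)\bigr|\le2$. Consequently, if $B$ is partitioned into intervals $I_1,\dots,I_r$, then
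\begin{equation}\label{eq:add}
\Bigl|K_B-\sum_{j=1}^rK_{I_j}\Bigr|\le4r.
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be a best support in $I$, and view $S$ and $T$ as paths from $d$ to $0$. If $|S\cap I|$ and $|T|$ differ by at least $3$, then $D$ changes by at least $3$ across $I$. Lemma~\ref{lem:cross}, with the paths interchanged if necessary, gives two common vertices in $I$ with different values of $D$. The two subpaths between these vertices take only indices of $I$. They have different sizes, hence different values. Exchanging them improves $S$ or $T$, a contradiction. Summing the first claim over $j$, at $\alpha$ and at $\beta$, gives \eqref{eq:add}.
\end{proof}

\subsection{One round of the search}

Cut $[d]$ into \emph{chunks} of $L$ consecutive indices, the last one possibly shorter. A \emph{block} is an interval that is a union of chunks. We evaluate $f_B$ on a block $B$ by running \eqref{eq:dp} on $B$, with value $0$ at all earlier indices, and we carry sizes along with values. Suppose that, at any probe in $[\alpha,\beta]$, this computation crosses a chunk $C$ in time $e_C=O(L)$. Let $E=\sum_Ce_C$.

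\begin{lemma}\label{lem:round}
Let $K\ge100$. In time $O(E+KL)$ we can either find a balanced multiplier or shrink $[\alpha,\beta]$ so that $K$ falls to at most $3K/4$.
\end{lemma}

\begin{proof}
Two evaluations on $[d]$ give $g(x)=K_{(0,x]}$ at every chunk boundary $x$. By \eqref{eq:add},
\[
|K_{(x,y]}-(g(y)-g(x))|\le8,
\]
and in particular $g\le K+8$. Scan the chunks in order, and close a group of chunks as soon as $g$ has grown by at least $100$ since the group began. At most $(K+8)/100$ groups are closed. Split each closed group into two blocks: its last chunk, and the rest if there is any. The chunks after the last closed group form one more block. The number of blocks is
\[
r\le(K+8)/50+1\le K/24.
\]
Each block $B$ is a single chunk or satisfies $K_B<108$. Also $K-4r\le\sum_BK_B\le K+4r$.

Use (A) to list the breakpoints of every $f_B$ between $\alpha$ and $\beta$. This takes time $O(E)$ for the blocks with $K_B<108$ and $O(KL)$ for the others. Let $\mu$ be a median of the resulting multiset, and compute $N(\mu\pm\eps)$. If $N(\mu+\eps)\ge k$, set $\alpha=\mu+\eps$. If $N(\mu-\eps)<k$, set $\beta=\mu-\eps$. In the remaining case $\mu$ is balanced.

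After an update, at most half of the listed breakpoints lie between the probes. By \eqref{eq:add}, the new value of $K$ is at most $(K+4r)/2+4r\le3K/4$.
\end{proof}

\subsection{Crossing a chunk quickly}

\begin{lemma}\label{lem:chunk}
Let $\ell\ge2$ be an integer and $L=\ell^2\Delta$. Let $C=(x,y]$ be a chunk of length $L$ with $K_C\le8$. After preprocessing in time $O(L\log\ell)$, we can take $e_C=O(L\log\ell/\ell)$ for all blocks containing $C$ and all probes in $[\alpha,\beta]$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the probe, and let $s_u$ denote the values of the dynamic program of the block. In this proof the take edge of $u$ leads to $u-\Delta$, and $s_u=0$ for all $u$ before the block. We are given $s_u$ for $u\in(x-\Delta,x]$, and we must compute $s_u$ for $u\in(y-\Delta,y]$.

\emph{Case 1: $\Delta<\ell$.} Let $T$ be a best support in $C$ at $\alpha$. Form a graph $\Gamma$ on the pairs $(u,j)$ with
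\[
x-\Delta<u\le y,\qquad j\ge0,\qquad \bigl|j-|T\cap(u,y]|\bigr|\le25.
\]
For $u>x$, include the edges $(u,j)\to(u-1,j)$ of weight $0$ and $(u,j)\to(u-\Delta,j+1)$ of weight $c_u$, whenever both ends exist. The graph has size $O(L)$. Drawing $(u,j)$ at the point $(u+j\Delta,j)$ makes it a subgraph of the square grid, with the vertices $(v,0)$ on the outer face.

Use (C) to tabulate the maximum weight $w(v,u,j)$ of a path from $(v,0)$ to $(u,j)$, for all $v\in(y-\Delta,y]$ and all vertices $(u,j)$ with $u\le x$. The table has $O(\Delta^2)=O(L/\ell)$ entries. Since $L<\ell^3$, it is built in time $O(L\log\ell)$. It now suffices to prove
\[
s_v=\max_{u,j}\{w(v,u,j)-\lambda j+s_u\}.
\]
Each finite term is the value of a path from $v$, so it is at most $s_v$. Conversely, let $S$ be a support attaining $s_v$, and let $I=(u,v]$ with $x\le u\le v$. By \eqref{eq:add}, $K_I\le K_C+12\le20$, so $0\le N_I(\alpha)-N_I(\lambda)\le20$. Applying Lemma~\ref{lem:local} to $S$ and to $T$ gives $\bigl||S\cap I|-|T\cap I|\bigr|\le24$. Also $T$ has at most one element in $(v,y]$. Hence the path of $S$, from $v$ to its first vertex at or below $x$, lifts to a path of $\Gamma$. This proves the formula.

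\emph{Case 2: $\Delta\ge\ell$.} Write the indices of $C$ in reading order in $\ell^2$ rows of length $\Delta$. A take edge moves one step up. A skip edge moves one step left, or wraps around to the end of the preceding row. Cut the array into bands of $\ell$ rows, and cut each band into tiles with between $\ell$ and $2\ell$ columns. There are at most $L/\ell^2$ tiles.

The \emph{exits} of a tile are the take edges of its top row and the skip edges of its left column. Its other edges form a plane grid. Use (C) to tabulate the maximum weight $w(u,z)$ of a grid path from $u$ to $z$, for all boundary vertices $u,z$ of the tile. This takes time $O(\ell^2\log\ell)$ per tile. For $u$ in the right column or the bottom row,
\[
s_u=\max_{e=(z\to z')}\bigl\{w(u,z)-\lambda(\mathrm{row}(u)-\mathrm{row}(z))+\mathrm{value}(e)+s_{z'}\bigr\},
\]
where $e$ ranges over the exits whose tail is reachable from $u$ in the grid.

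Split these terms into four matrices, according to the side containing $u$ and the side of $e$. Two of the matrices are full and two are triangular. Grid paths with interleaved boundary ends must meet, so their suffixes can be exchanged. Hence every full rectangular submatrix of the weights $w(u,z)$ satisfies the inequality in (B), after reversing the column order if necessary. Each of the other terms depends on $u$ alone or on $e$ alone, so adding them preserves the inequality. Divide each triangular matrix into a full rectangle and two triangles of half the size, and recurse down to single entries. The resulting rectangles have total side length $O(\ell\log\ell)$. So (B) evaluates a tile in time $O(\ell\log\ell)$.

It remains to check that the values $s_{z'}$ are known when they are needed. We process the bands from top to bottom, so the values at the heads of the top exits are known when a band begins. Within a band, we compute the right-column values of all tiles in increasing order of index. When we reach $u$, the values at the heads of its tile's left exits are known in all rows up to $\mathrm{row}(u)$. In each rectangle of the triangle that joins the right column to the left exits, no exit lies in a later row than any output. So the rectangle can be processed when its first output is needed. The bottom rows are computed at the end of the band.
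\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}}

\paragraph{Initialization.} Set $\beta=M+\eps$, so that $N(\beta)=0$. Split $[d]$ into $\lceil d/\Delta\rceil$ rows of length $\Delta$, the last one possibly shorter. A support has at most one element in each row. If there are at most $3k$ rows, set $\alpha=-M-\eps$.

Otherwise let $\mu$ be the $3k$-th largest row maximum. An optimal support at $\mu+\eps$ uses only entries greater than $\mu$, so $N(\mu+\eps)<3k$. A support with fewer than $k$ elements comes within distance $\Delta-1$ of fewer than $3k$ rows, so it can be extended by an entry of weight at least $\mu$. Hence $N(\mu-\eps)\ge k$. If $N(\mu+\eps)<k$, then $\mu$ is balanced. If not, set $\alpha=\mu+\eps$. In time $O(d)$ we have found a balanced multiplier or reached $K\le3k$.

\paragraph{Stopping.} As soon as $K<100$, we use (A) to list the breakpoints of $f_{[d]}$ between the probes in time $O(d)$. The one at which $N$ drops below $k$ is balanced. As soon as we have a balanced multiplier, Lemma~\ref{lem:splice} completes the computation.

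\paragraph{First phase.} Let $\ell=\lceil\log_2(k+3)\rceil$. Apply Lemma~\ref{lem:round} with chunks of length $1$, at a cost of $O(d)$ per round. Initially $K\le\lceil d/\Delta\rceil\le2d/\Delta$. So after $O(\log\ell)$ rounds we have stopped, or $K$ has a value $K_0$ with
\[
100\le K_0\le d/(\ell^3\Delta).
\]

\paragraph{Second phase.} Switch to chunks of length $L=\ell^2\Delta$, so that $K_0L\le d/\ell$. Compute $K_C$ for all chunks, in total time $O(d)$. Suppose $h$ chunks have $K_C\ge9$. Together with the gaps between them, they partition $[d]$ into at most $2h+1$ intervals. By \eqref{eq:add}, $K_0\ge9h-4(2h+1)$, so $h\le K_0+4$.

We cross these $h$ chunks and the last chunk directly by \eqref{eq:dp}, at a total cost of $O(K_0L)=O(d/\ell)$. We preprocess all other chunks by Lemma~\ref{lem:chunk}, in total time $O(d\log\ell)$. The tables remain valid as $[\alpha,\beta]$ shrinks. From now on $E+KL=O(d\log\ell/\ell)$. Since $K\le3k$, at most $O(\ell)$ rounds remain. The total running time is therefore $O(d\log\ell)=O(d\log\log(k+3))$. \qed

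\end{document}
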